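\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{deftn}{Definition}[section]
\newtheorem{lem}[deftn]{Lemma}
\newtheorem{prop}[deftn]{Proposition}
\newtheorem{thm}[deftn]{Theorem}
\newtheorem{cor}[deftn]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[deftn]{Example}
\newtheorem{rk}[deftn]{Remark}

\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Wd}{\operatorname{Wd}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ch}{\operatorname{ch}_q}
\newcommand{\Rg}{R\text{-}\mathrm{gmod}}

\begin{document}

\title{\Large\bf SHUFFLES OF SEGMENTS AND A COMPATIBLE SEED\\
FOR QUIVER HECKE ALGEBRAS OF TYPE $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
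\maketitle

\begin{abstract}
For quiver Hecke algebras of type $A_n$, Casbi proved that Qin's dominance
order for the initial seed of Kang-Kashiwara-Kim-Oh is compatible with the
lexicographic order on dominant words. We give a short elementary proof of
this theorem, including the descriptions of the monoid of dominant words and
of the dominant words of the seed. It rests on one lemma about shuffles of
segments and on the action of the Chevalley generators in a minuscule
representation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are commutative rings
built from a \textit{seed}, that is, from a family of variables $x_l$ and an
exchange matrix $(b_{lj})$. Each seed gives Laurent monomials
$\hat y_j=\prod_l x_l^{b_{lj}}$, and multiplication by the $\hat y_j$
generates an ordering of all Laurent monomials, the \textit{dominance order}
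of Qin \cite{Qin}. In a monoidal categorification, a notion due to Hernandez
and Leclerc \cite{HL}, the $x_l$ are classes of simple objects. When simple
objects are classified by highest weights of some kind, monomials in the
$x_l$ thus acquire a second ordering. Casbi \cite{C1} calls a seed
\textit{compatible} if the highest weight is a monotone function for the
dominance order.

Kang, Kashiwara, Kim and Oh \cite{KKKO} obtained monoidal categorifications
from the quiver Hecke algebras of Khovanov-Lauda \cite{KL} and Rouquier
\cite{R}. We consider the category $\Rg$ of finite-dimensional graded modules
in type $A_n$. By Kleshchev and Ram \cite{KR}, its simple objects $L(\mu)$ are
indexed by the set $\M$ of \textit{dominant words}, which are the weakly
decreasing concatenations of \textit{segments} $[a,b]=(a,a+1,\ldots,b)$. Let
$\mu\odot\nu$ be the greatest index of a composition factor of
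$L(\mu)\circ L(\nu)$, and let $\s_0^n$ be the seed attached in \cite{KKKO} to
the reduced word $(1;\,2,1;\,\ldots;\,n,\ldots,1)$. We give new proofs of the
following statements, which are Theorems 5.5, 6.1 and 6.2 of \cite{C1}. The
last one is the main result of that paper.

\begin{thm}[cf. Theorem~\ref{monoid}]
Counting the segments of a dominant word identifies $(\M,\odot)$ with the
lexicographically ordered monoid $(\mathbb{Z}_{\geq0}^{n(n+1)/2},+)$.
\end{thm}

\begin{thm}[cf. Theorem~\ref{words}] \label{introwords}
The cluster variables of $\s_0^n$ are the classes of the modules
$$L\bigl([p,k]\,[p-1,k-1]\cdots[1,k-p+1]\bigr),\qquad 1\leq p\leq k\leq n,$$
the module with indices $p,k$ sitting at the vertex $k(k-1)/2+p$. It is frozen
exactly when $k=n$.
\end{thm}

\begin{thm}[cf. Theorem~\ref{main}]
For every $n\geq1$, $\s_0^n$ is a compatible seed.
\end{thm}

Most of the work in earlier proofs goes into Theorem~\ref{introwords}. In
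\cite{C1}, the frozen modules are determined from their weights and from the
fact that they commute with every $L(i)$. This takes a long series of
computations with renormalized R-matrices, and leaves an ambiguity which is
removed using exchange sequences. Casbi later found the dominant words in all
simply-laced finite types \cite[Theorem 3.7]{C2} and proved compatibility in
further cases, using Kashiwara and Kim's comparison of $g$-vectors with
cuspidal decompositions \cite[Proposition 3.14]{KK}. One can also start from
the cuspidal decomposition of determinantial modules
\cite[Proposition 4.6, Corollary 4.7]{KKOP}, or from Bi's formula for their
Lusztig parameters \cite{Bi}, which is proved with Saito reflections. These
later routes reach beyond type $A$, which ours does not. On the other hand,
they need the PBW theory of convex orders and its comparison with the
parametrization by words.

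We read the dominant words directly from the definition of the seed. Its
variables are matrix coefficients of minuscule representations. The weights of
these representations are strings of zeros and ones, and a Chevalley generator
moves a zero one step to the right. The path of each zero spells a segment, so
that all the words of the module are shuffles of the same segments. It remains
to see that the greatest shuffle of some segments is their decreasing
concatenation (Lemma~\ref{key}), and this same fact computes $\odot$. Apart
from the results needed to state the theorems, we only use the shuffle formula
for characters. No R-matrices, crystals, PBW bases or mutations appear, and no
result of \cite{C1,C2} is used.

The ingredients have well-known antecedents. Lemma~\ref{key} is the case of
segments of classical properties of Lyndon words (see \cite{Rad}, \cite{L} and
\cite[Lemma 5.3]{KR}). The remark behind its proof, that interrupting a
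segment lowers a shuffle, also drives the case analysis of
\cite[Section 5.1]{C1}. The multisegments of quantum flag minors appear in
\cite{LNT}. The sequences of moves we meet are the standard tableaux of a
rectangle, and characters given by standard tableaux go back to Leclerc
\cite[Section 6.9]{L} and, for quiver Hecke algebras, to \cite{KRhom}. Our
last step, the cancellation~\eqref{muhat}, is Casbi's, written here for all
vertices at once. What we contribute is the short direct path from the
definitions to that step.

\bigskip

The plan is the following. Section~\ref{reminders} fixes the setting.
Section~\ref{shuffles} contains the lemma on shuffles and the computation of
$\odot$. The two main theorems are proved in Section~\ref{seed}.
Section~\ref{further} contains two complements, which the proofs do not need.

\section{Quiver Hecke algebras and compatible seeds} \label{reminders}

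This section collects the definitions and the facts that we quote. Throughout,
$\mathfrak{g}=\mathfrak{sl}_{n+1}$, and simple modules are considered up to
isomorphism and grading shift.

\subsection{Words and simple modules}

Words in the alphabet $1<\cdots<n$ are ordered lexicographically, a proper
prefix of a word being smaller than the word. A \textit{shuffle} of several
words is a word obtained by interleaving them, keeping the order of the
letters within each. A \textit{segment} is a word $[a,b]=(a,a+1,\ldots,b)$
with $1\leq a\leq b\leq n$. Thus $[a,b]>[c,d]$ if and only if $a>c$, or $a=c$
and $b>d$.

The quiver Hecke algebras of $\mathfrak{g}$ have an idempotent $e(\nu)$ for
each word $\nu$. For a nonzero $M\in\Rg$ we put
$$\Wd(M):=\{\nu \mid e(\nu)M\neq0\},\qquad \max(M):=\max\Wd(M).$$
Clearly $\Wd(M)$ is the union of the sets $\Wd(L)$ over the composition
factors $L$ of $M$. The character of a convolution product is the quantum
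shuffle product of the characters \cite[Lemma 2.20]{KL}. All coefficients
being nonnegative, this gives
\begin{equation} \label{shuffle}
\Wd(M\circ N)=\{\text{shuffles of $\mu$ and $\nu$}\mid
\mu\in\Wd(M),\ \nu\in\Wd(N)\}.
\end{equation}
For each segment $S$ there is a one-dimensional module $L(S)$ whose only word
is $S$. Let $\M$ be the set of \textit{dominant words}, i.e. of concatenations
$S_1\cdots S_d$ of segments $S_1\geq\cdots\geq S_d$ ($d\geq0$).

\begin{thm}[{\cite[Theorem 7.2 and Section 8]{KR}}] \label{KR}
For $\mu=S_1\cdots S_d\in\M$ as above, $L(S_1)\circ\cdots\circ L(S_d)$ has a
simple head $L(\mu)$, and $\max(L(\mu))=\mu$. Every simple object of $\Rg$ is
one of the $L(\mu)$.
\end{thm}

The greatest $\lambda\in\M$ such that $L(\lambda)$ is a composition factor of
$L(\mu)\circ L(\nu)$ is denoted by $\mu\odot\nu$. By the above,
\begin{equation} \label{odot}
\mu\odot\nu=\max\bigl(L(\mu)\circ L(\nu)\bigr).
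\end{equation}

\subsection{The initial seed} \label{defseed}

We follow the conventions of \cite{KKKO}. The quantum coordinate ring
$\mathcal{A}_q(\mathfrak{n})$ is the graded dual of the algebra
$U_q^+(\mathfrak{g})$ generated by $e_1,\ldots,e_n$. A module $M$ corresponds
to the linear form $\ch(M)$ whose value on $e_{\nu_d}\cdots e_{\nu_1}$ is the
graded dimension of $e(\nu_1,\ldots,\nu_d)M$.

Let $V(\omega_i)$ be the $i$th fundamental representation of
$U_q(\mathfrak{g})$, and let $u_\lambda$ be its extremal vector of weight
$\lambda\in W\omega_i$, where $W=\mathfrak{S}_{n+1}$. The unipotent quantum
minor $D(\lambda,\omega_i)$ sends $x\in U_q^+(\mathfrak{g})$ to the
coefficient of $u_{\omega_i}$ in $xu_\lambda$. The \textit{determinantial
module} $M(\lambda,\omega_i)$ is the simple module whose character is
$D(\lambda,\omega_i)$ \cite[Definition 10.2.1]{KKKO}. Hence, by definition,
\begin{equation} \label{minor}
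(\nu_1,\ldots,\nu_d)\in\Wd\bigl(M(\lambda,\omega_i)\bigr)
\iff
e_{\nu_d}\cdots e_{\nu_1}u_\lambda \text{ is a nonzero multiple of }
u_{\omega_i}.
\end{equation}

Put $r=n(n+1)/2$ and consider the reduced word
$$(i_1,\ldots,i_r)=(1;\ 2,1;\ 3,2,1;\ \ldots;\ n,\ldots,1)$$
of the longest element of $W$. We call $(k,\ldots,1)$ its $k$th \textit{block}.
Let $j_+$ and $j_-$ be the positions of the next and previous occurrences of
the letter $i_j$, with $j_+=r+1$ or $j_-=0$ if there is none. The seed
$\s_0^n$ (\cite{GLS}, \cite[Section 11]{KKKO}) has the cluster variables
$$x_j=[M_j],\qquad M_j:=M(s_{i_1}\cdots s_{i_j}\omega_{i_j},\,\omega_{i_j})
\qquad(1\leq j\leq r),$$
and $j$ is frozen if $j_+=r+1$. Its quiver has the arrows
\begin{equation} \label{arrows}
j\to j_-\quad\text{if } j_-\geq1,\qquad\qquad
j\to l\quad\text{if } j<l<j_+<l_+ \text{ and } |i_j-i_l|=1 .
\end{equation}
For $j$ unfrozen, one sets
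$\hat y_j:=\prod_{l\to j}x_l\cdot\prod_{j\to l}x_l^{-1}$.

\subsection{Dominance order and compatibility}

Let $\mathcal{G}_{\x}$ be the group of Laurent monomials in $x_1,\ldots,x_r$.
For $X,X'\in\mathcal{G}_{\x}$, write $X\preccurlyeq X'$ if $X'/X$ is a product
of nonnegative powers of the $\hat y_j$. This is the dominance order.

Theorem~\ref{monoid} will show that $(\M,\odot,\leq)$ is an ordered
commutative monoid. Its Grothendieck group $\G$ is ordered by the rule
\begin{equation} \label{orderG}
\mu\odot\nu^{\odot-1}\leq\mu'\odot\nu'^{\,\odot-1}
\iff
\kappa\odot\mu\odot\nu'\leq\kappa\odot\mu'\odot\nu
\ \text{ for some }\kappa\in\M .
\end{equation}
Let $\tilde\Psi:\mathcal{G}_{\x}\to\G$ be the group morphism sending $x_j$ to
the dominant word of $M_j$, and put $\hat\mu_j:=\tilde\Psi(\hat y_j)$.

\begin{deftn}[{\cite[Definition 4.7]{C1}}] \label{compat}
The seed is compatible if
$\tilde\Psi:(\mathcal{G}_{\x},\preccurlyeq)\to(\G,\leq)$ is increasing or
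decreasing.
\end{deftn}

\section{Shuffles of segments and the monoid of dominant words}
\label{shuffles}

In this section we prove our only lemma and use it to compute the law $\odot$.

\subsection{The greatest shuffle}

Let $\Gamma$ be the free abelian group on the set of segments. Call a nonzero
element of $\Gamma$ positive if the greatest segment occurring in it has a
positive coefficient. This makes $\Gamma$ a totally ordered group. Let
$\Gamma_+$ be the monoid of \textit{multisegments}, i.e. of elements all of
whose coefficients are nonnegative. For a multisegment $\m=S_1+\cdots+S_d$
with $S_1\geq\cdots\geq S_d$, we put
$$\w(\m):=S_1\cdots S_d\in\M,\qquad
\Sh(\m):=\{\text{shuffles of }S_1,\ldots,S_d\}.$$

\begin{lem} \label{key}
Let $\m'\leq\m$ be multisegments and let $\nu\in\Sh(\m')$. If $\nu\geq\w(\m)$,
then $\m'=\m$ and $\nu=\w(\m)$.
\end{lem}

\begin{proof}
We use induction on the number of segments of $\m$. If $\m=0$, then $\m'=0$
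and we are done. Otherwise let $[a,b]$ be the greatest segment of $\m$, so
that $\w(\m)$ begins with $[a,b]$. Since $\m'\leq\m$, every segment of $\m'$
is at most $[a,b]$, and so begins with a letter $\leq a$.

Fix an expression of $\nu$ as a shuffle of the segments of $\m'$. As
$\nu\geq\w(\m)$, its first letter is $a$, taken from a segment $S=[a,c]$ with
$c\leq b$. Suppose that $\nu$ begins with letters $a,\ldots,t$ all taken from
$S$, where $t<b$. As $\nu\geq\w(\m)$, there is a next letter, and it is at
least $t+1>a$. It is too large to begin another segment, so it is taken from
$S$ and equals $t+1$. It follows that $S=[a,b]$ and that $\nu$ begins with the
whole of $S$.

Hence $\nu=S\nu'$ with $\nu'\in\Sh(\m'-S)$ and $\nu'\geq\w(\m-S)$. We conclude
by the induction hypothesis for $\m'-S\leq\m-S$.
\end{proof}

Taking first $\m'=\m$, and then $\m'<\m$ and $\nu=\w(\m')$, we obtain:

\begin{cor} \label{cor}
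\begin{enumerate}[(i)]
\item The greatest element of $\Sh(\m)$ is $\w(\m)$.
\item The map $\w:\Gamma_+\to\M$ is strictly increasing.
\end{enumerate}
\end{cor}

\subsection{Convolution products}

\begin{deftn}
A module $M\in\Rg$ has shape $\m\in\Gamma_+$ if
$\w(\m)\in\Wd(M)\subseteq\Sh(\m)$.
\end{deftn}

By Corollary~\ref{cor}(i),
\begin{equation} \label{shape}
M\text{ has shape }\m\quad\Longrightarrow\quad\max(M)=\w(\m).
\end{equation}

\begin{thm} \label{monoid}
The map $\w:(\Gamma_+,+)\to(\M,\odot)$ is an isomorphism of ordered monoids.
It extends to an isomorphism of ordered groups $\Gamma\simeq\G$.
\end{thm}

\begin{proof}
The map $\w$ is onto by definition of $\M$, and strictly increasing by
Corollary~\ref{cor}(ii). By Theorem~\ref{KR} and \eqref{shuffle}, $L(\w(\m))$
has shape $\m$. Merging two decreasing lists of segments exhibits
$\w(\m+\m')$ as a shuffle of $\w(\m)$ and $\w(\m')$. So \eqref{shuffle} shows
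that $L(\w(\m))\circ L(\w(\m'))$ has shape $\m+\m'$, and \eqref{odot} and
\eqref{shape} give $\w(\m)\odot\w(\m')=\w(\m+\m')$. Finally, $\Gamma$ is the
Grothendieck group of $\Gamma_+$, and its order obeys the
rule~\eqref{orderG} because it is invariant under translation.
\end{proof}

From now on we identify $\G$ with $\Gamma$ and write its law additively.

\section{Compatibility of the initial seed} \label{seed}

In this section we find the shapes of the modules $M_j$ and deduce that
$\s_0^n$ is compatible.

\subsection{Statements}

Denote by $(p,i)$ the position of the $p$th occurrence of the letter $i$ in
the reduced word. It is the $p$th position of the block numbered
$$k=p+i-1,$$
a notation we keep throughout. The vertices of $\s_0^n$ are thus the pairs
$(p,i)$ with $p,i\geq1$ and $k\leq n$, and the frozen ones are those with
$k=n$. Set
$$\m_{p,i}:=\sum_{t=1}^{p}\,[t,t+i-1].$$
We agree that $[t,t-1]=0$ in $\Gamma$, so that $\m_{0,i}=\m_{p,0}=0$.

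\begin{thm} \label{words}
The module $M_{p,i}$ has shape $\m_{p,i}$. Consequently
$$M_{p,i}\simeq L\bigl([p,k]\,[p-1,k-1]\cdots[1,i]\bigr).$$
\end{thm}

\begin{thm} \label{main}
For every unfrozen vertex $(p,i)$ one has
\begin{equation} \label{muhat}
\hat\mu_{p,i}=[p+1,k+1]-[p+1,k]-[p,k+1]+[p,k]>0 .
\end{equation}
Hence $\tilde\Psi$ is increasing, and the seed $\s_0^n$ is compatible.
\end{thm}

This settles \cite[Conjecture 4.10]{C1}, on the existence of a compatible
seed, for $\Rg$ in type $A_n$, as in \cite{C1}.

\subsection{Proofs}

Recall that $V(\omega_i)$ is minuscule. Its weights are the strings
$\lambda=\lambda_1\cdots\lambda_{n+1}$ made of $i$ ones and $n+1-i$ zeros,
with $\omega_i=1^i0^{n+1-i}$, and $s_h$ exchanges the entries in positions $h$
and $h+1$. The $u_\lambda$ form a basis, and $e_hu_\lambda$ equals
$u_{s_h\lambda}$ if $\lambda_h\lambda_{h+1}=01$ and vanishes otherwise. We
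call the replacement of $01$ by $10$ in positions $h,h+1$ the
\textit{move $h$}.

\begin{proof}[Proof of Theorem~\ref{words}]
We have $M_{p,i}=M(\lambda,\omega_i)$ with
$\lambda=v\,s_k\cdots s_i\,\omega_i$, where
$v=s_1(s_2s_1)\cdots(s_{k-1}\cdots s_1)$ is the longest element of
$\mathfrak{S}_k$. Now $s_k\cdots s_i\,\omega_i=1^{i-1}0^p\,1\,0^{n-k}$, and
$v$ reverses the first $k$ entries. Therefore
$$\lambda=0^p\,1^i\,0^{n-k},\qquad\text{while}\qquad
\omega_i=1^i\,0^p\,0^{n-k}.$$
By \eqref{minor}, the words of $M_{p,i}$ are the sequences of moves leading
from $\lambda$ to $\omega_i$.

Each move shifts one zero a step to the right, and zeros never pass each
other. So for $t\leq p$ the $t$th zero goes from position $t$ to position
$t+i$, by the moves $t,t+1,\ldots,t+i-1$ in this order, and the other zeros do
not move. Thus $\Wd(M_{p,i})\subseteq\Sh(\m_{p,i})$. Moreover, we may carry
the $p$th zero across all the ones, then the $(p-1)$th, and so on down to the
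first. This sequence of moves is $\w(\m_{p,i})$. Hence $M_{p,i}$ has shape
$\m_{p,i}$. Being simple, it is $L(\w(\m_{p,i}))$ by \eqref{shape} and
Theorem~\ref{KR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j=(p,i)$ be unfrozen. The arrows of the first kind in \eqref{arrows} at
$j$ are $(p+1,i)\to j$ and, if $p>1$, $j\to(p-1,i)$. Strictly between $j$ and
$j_+$ the reduced word reads $i-1,\ldots,1;\,k+1,\ldots,i+1$. The letters
$i\pm1$ occur there only at $(p+1,i-1)$, if $i>1$, and at $(p,i+1)$. So an
arrow of the second kind goes from $j$ to $l$ exactly when $l$ is one of these
positions, and from $l$ to $j$ exactly when $l_+$ is one of them. With the
convention $x_{0,i}=x_{p,0}=1$, we get
\begin{equation} \label{yhat}
\hat y_{p,i}=\frac{x_{p+1,i}}{x_{p-1,i}}\cdot
\frac{x_{p,i-1}}{x_{p+1,i-1}}\cdot\frac{x_{p-1,i+1}}{x_{p,i+1}} .
\end{equation}
By Theorem~\ref{words}, $\tilde\Psi(x_{p,i})=\m_{p,i}$ for all vertices. Hence
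$\tilde\Psi$ sends the three fractions to
$$[p+1,k+1]+[p,k],\qquad -[p+1,k],\qquad -[p,k+1]$$
respectively, which gives the formula in \eqref{muhat}. The greatest segment
in it is $[p+1,k+1]$, whose coefficient is $1$, so $\hat\mu_{p,i}>0$.
Finally, if $X'=X\prod_j\hat y_j^{\,c_j}$ with all $c_j\geq0$, then
$\tilde\Psi(X')-\tilde\Psi(X)=\sum_jc_j\hat\mu_j\geq0$.
\end{proof}

\begin{ex}
Take $n=3$. Two sequences of moves lead from $0011$ to $1100$, namely $2312$
and $2132$. Both are shuffles of $23$ and $12$, and $M_{2,2}=L(2312)$. The
modules of the seed are, in order, $L(1)$, $L(12)$, $L(21)$, $L(123)$,
$L(2312)$, $L(321)$, and
$$\hat\mu_{1,1}=[2,2]-[1,2]+[1,1],\quad
\hat\mu_{1,2}=[2,3]-[2,2]-[1,3]+[1,2],\quad
\hat\mu_{2,1}=[3,3]-[2,3]+[2,2].$$
\end{ex}

\section{Further remarks} \label{further}

We end with a word on conventions and with an exact description of the
dominance order.

\subsection{The opposite convention}

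One may also pair the word $\nu$ with $e_{\nu_1}\cdots e_{\nu_d}$ instead of
$e_{\nu_d}\cdots e_{\nu_1}$, which reverses all the words of $M_{p,i}$.
Following the ones rather than the zeros in the proof of Theorem~\ref{words}
then gives the shape $\m_{i,p}$. By \eqref{yhat}, $\hat\mu_{p,i}$ is replaced
by $-\hat\mu_{i,p}$. The map $\tilde\Psi$ becomes decreasing, and the seed is
still compatible.

\subsection{Dominance order and rank conditions}

For $a\leq b$ and $\gamma\in\Gamma$, let $\rho_{a,b}(\gamma)$ be the sum of
the coefficients in $\gamma$ of the segments $[c,d]$ with $c\leq a$ and
$b\leq d$.

\begin{prop}
The map $\tilde\Psi:\mathcal{G}_{\x}\to\Gamma$ is a group isomorphism. One has
$X\preccurlyeq X'$ if and only if
$\rho_{a,b}(\tilde\Psi(X))\geq\rho_{a,b}(\tilde\Psi(X'))$ for all $a\leq b$,
with equality when $a=b$.
\end{prop}

\begin{proof}
The basis $x_{p,i}/x_{p-1,i}$ of $\mathcal{G}_{\x}$ is sent to the basis
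$[p,k]$ of $\Gamma$, whence the first claim. By unitriangularity, the
$\rho_{a,b}$ form a system of integer coordinates on $\Gamma$. By
\eqref{muhat}, $\rho_{a,b}(\hat\mu_{p,i})$ is $-1$ if $(a,b)=(p,k+1)$ and $0$
otherwise. As $(p,i)$ runs over the unfrozen vertices, $(p,k+1)$ runs over all
pairs $a<b$. So $\gamma$ is a nonnegative integer combination of the
$\hat\mu_{p,i}$ exactly when $\rho_{a,a}(\gamma)=0$ for all $a$ and
$\rho_{a,b}(\gamma)\leq0$ for all $a<b$.
\end{proof}

For multisegments, these are the rank conditions that describe degenerations
of representations of the equioriented quiver of type $A_n$ \cite{AD}.

\end{document}
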